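\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\OR}{\Omega_{\text{R}}}
\newcommand{\ORF}{\Omega_{\text{RF}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Exact ground states and phase boundaries of Bose-Einstein condensates in the spin-orbit-coupled Zeeman lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational calculations at weak interaction predict a band-edge superfluid for Bose-Einstein condensates in the spin-orbit-coupled Zeeman lattice. Here we classify the Gross-Pitaevskii ground states without an ansatz, for all Raman and radio-frequency couplings $\OR$ and $\ORF$ and any spin-independent repulsion. The ground state is a single Bloch wave, unique up to a phase and time reversal, and stripe states lie strictly higher. A polarized phase always separates the band-edge and band-center phases. The band-edge state is the ground state whenever $\ORF\geq\OR$, so the band-center boundary cannot stay near four recoil energies $E_{\text{R}}$. At strong coupling, both boundaries approach $\sqrt{\OR}-\sqrt{\ORF}=\sqrt{E_{\text{R}}}$. We also derive their expansions at small $\ORF$ and an exact formula for the superfluid fraction, which vanishes on the boundaries together with the speed of sound.
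\end{abstract}

\maketitle

\section{Introduction}

Raman dressing gives a Bose-Einstein condensate (BEC) a tunable spin-orbit coupling~\cite{Lin}. The resulting stripe, plane-wave and single-minimum phases~\cite{Li} and their superfluid densities~\cite{ZhangSF} are well studied, and Ref.~\cite{Review} is a recent review. An additional optical lattice can move the condensate to the edge of the Brillouin zone. The phase diagram of that system has been computed with a superposition of two Bloch waves~\cite{Chen,Martone}, and special exact solutions at the zone edge are known~\cite{Luo}.

A lattice also forms when a radio-frequency (RF) field acts together with the Raman beams. This spin-orbit-coupled Zeeman lattice (SOC ZL) has been realized with bosons~\cite{Jimenez,Ome} and fermions~\cite{Cheuk}. He, Pang, Lyu and Zhang~\cite{He} studied its ground states by minimizing the two-wave ansatz numerically at weak interaction. They found a band-edge phase, a polarized single-momentum phase and a band-center phase, with stripe states almost degenerate with the polarized ones. In the range they examined, the band-edge boundary looks parabolic and the band-center boundary stays close to $\OR=4E_{\text{R}}$. They also computed excitations and superfluid fractions of band-edge states. These results leave open whether the ansatz finds the true ground state, where the boundaries go at larger couplings, and how interactions move them.

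In this paper, we answer these questions within Gross-Pitaevskii theory. First, we prove that the three Bloch phases are the only ground states at every coupling and every repulsive interaction strength. Second, we confine the phase boundaries to an explicit region that does not depend on the interaction, and we find their asymptotic form at both ends. The strong-coupling law is
\begin{equation}\label{law}
\sqrt{\OR/E_{\text{R}}}-\sqrt{\ORF/E_{\text{R}}}=1+O\big(\sqrt{E_{\text{R}}/\OR}\big)
\end{equation}
for both boundaries. Third, we obtain the superfluid fraction and the speed of sound of the band-edge state in terms of its density and spin profiles.

Our starting point is borrowed from the theory of harmonic maps and Ginzburg-Landau functionals~\cite{Sandier,Ignat}. There, a minimizer either stays in a plane or leaves it on one side, and a positive solution of a scalar equation certifies minimality. We turn such a solution into a matrix version of the classical factorization of Schr\"odinger operators~\cite{Infeld}. The new ingredients are a convexity property of the spin trajectory and a set of moment inequalities that locate the boundaries.

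Section~\ref{model} defines the model. Section~\ref{ground} contains the factorization, the classification of ground states and the phase boundaries. Section~\ref{super} treats excitations and the superfluid fraction, and Sec.~\ref{conclusion} concludes.

\section{Model of BECs in the SOC ZL}\label{model}

We measure energy in units of $E_{\text{R}}$ and length in units of the inverse Raman wave number. The lattice period is then $\pi$. At zero detuning, the single-particle Hamiltonian of Ref.~\cite{He} is
\begin{equation}
H_{\text{sin}}=p^2+2p\sigma_z+b\sigma_x+a(\sigma_x\cos2x+\sigma_y\sin2x),
\end{equation}
with $a=\ORF/2$ and $b=\OR/2$ nonnegative and not both zero. The substitution $\psi=\sigma_ye^{ix\sigma_z}\Psi$ turns $H_{\text{sin}}+1$ into
\begin{equation}
H=-\partial_x^2-\bm B\cdot\bm\sigma,\quad \bm B=(a+b\cos2x,\ b\sin2x,\ 0).
\end{equation}
We keep the quasimomentum $k$ of $\Psi$, so a Bloch wave obeys $\psi(x+\pi)=-e^{i\pi k}\psi(x)$. The band edge is $k=1$ and the band center is $k=0$. Time reversal is $\cT=\mathcal K\sigma_x$, where $\mathcal K$ is complex conjugation.

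As in Ref.~\cite{He}, the interaction coefficients are equal, $g_{11}=g_{22}=g_{12}=g\geq0$. The energy per atom is
\begin{equation}
\cE[\chi]=\overline{|\chi'|^2-\chi^\dagger\bm B\cdot\bm\sigma\chi+\tfrac g2|\chi|^4},\qquad \overline{|\chi|^2}=1.
\end{equation}
The bar denotes $\pi$ times the spatial average. For a periodic function it is the integral over one cell, which we write as $\int$. The mean interaction energy scale is $\gamma=g/\pi$.

We minimize over all finite sums of Bloch waves with arbitrary quasimomenta. This class contains commensurate and incommensurate stripe states, and every state on a supercell of any size with any twisted boundary condition. At $g=0$, degenerate Bloch waves can be superposed freely, so in that case ``ground state'' means a Bloch ground state.

\section{Ground-state phase diagram}\label{ground}

\subsection{Factorization of the mean-field Hamiltonian}

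Let $\psi$ minimize $\cE$ among single Bloch waves of all quasimomenta. It exists by compactness and is a smooth solution of the Gross-Pitaevskii equation (GPE)
\begin{equation}
h\psi=0,\qquad h=H+U,\qquad U=gn-\mu,
\end{equation}
where $n=|\psi|^2$. We show that $\psi$ minimizes $\cE$ in the full class.

The density has no zero. If $\psi(x_0)=0$, the piece on $[x_0,x_0+\pi]$ can be continued with any $k$ at the same energy. All these continuations are minimizers and hence smooth. This forces $\psi'(x_0)=0$, and then $\psi\equiv0$.

We can therefore define $r=\sqrt n$ and the unit spin $\bm s=\psi^\dagger\bm\sigma\psi/n$. With $j=\operatorname{Im}\psi^\dagger\psi'$,
\begin{equation}
|\psi'|^2=r'^2+\tfrac14n|\bm s'|^2+j^2/n .
\end{equation}
A change of the local phase removes $j$ and only shifts $k$, so the minimizer has $j=0$. Conversely, every periodic pair $(r,\bm s)$ with $r>0$ defines a Bloch wave with $j=0$, up to a constant phase. Hence $(r,\bm s)$ minimizes
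\begin{equation}\label{F}
\int\left[r'^2+\tfrac14n|\bm s'|^2-n\bm B\cdot\bm s+\tfrac g2n^2\right].
\end{equation}
Its Euler-Lagrange equations are
\begin{align}
r''/r&=\tfrac14|\bm s'|^2-\bm B\cdot\bm s+U,\label{ELr}\\
\cL\bm s&=2n\bm B,\label{ELs}
\end{align}
where
\begin{equation}
\cL=-\partial_xn\partial_x+nW,\qquad W=2\bm B\cdot\bm s-|\bm s'|^2.
\end{equation}
Let $\Lambda$ be the lowest eigenvalue of the periodic problem $\cL\xi=\Lambda n\xi$.

Replacing $s_z$ by $|s_z|$ leaves Eq.~(\ref{F}) unchanged. Thus $|s_z|$ is a smooth nonnegative solution of $\cL|s_z|=0$. Any zero is a double zero, in which case it vanishes identically. After applying $\cT$ if necessary, two cases remain.

(P) \emph{Polarized state.} Here $s_z>0$ everywhere, and therefore $\Lambda=0$. We set $\eta=s_z$.

(U) \emph{Unpolarized state.} Here $s_z\equiv0$. Tilting $\bm s$ out of the plane by a small angle $\xi(x)$ changes the energy by $\frac14\int\xi\cL\xi$, so $\Lambda\geq0$. By Floquet theory~\cite{Eastham}, $\cL\eta=0$ then has a positive solution with $\eta(x+\pi)=e^{\tau}\eta(x)$, and $\tau=0$ exactly when $\Lambda=0$.

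In both cases, we define the periodic functions
\begin{equation}
\bm v=\frac12\Big(\bm s'-\frac{\eta'}{\eta}\bm s\Big),\qquad w=-\frac{P'}{2P},
\end{equation}
where $P=n\eta$. Note that $v_z=0$, and that $v^2=|\bm v|^2=\frac14(|\bm s'|^2+\eta'^2/\eta^2)$. Equation~(\ref{ELs}) and $\cL\eta=0$ give
\begin{equation}\label{Ricv}
(P\bm v)'=-P\bm B,\quad\text{that is,}\quad \bm v'=2w\bm v-\bm B .
\end{equation}
For $f=r\sqrt\eta$, Eq.~(\ref{ELr}) and $\cL\eta=0$ give
\[
\frac{f''}{f}=\frac{r''}{r}+\frac W2-\frac{\eta'^2}{4\eta^2}=U-v^2 .
\]
Since $f'/f=-w$, this reads
\begin{equation}\label{Ricw}
w'=w^2+v^2-U .
\end{equation}
Equations~(\ref{Ricv}) and (\ref{Ricw}) are equivalent to
\begin{equation}
h=A^\dagger A,\qquad A=\partial_x+w-\bm v\cdot\bm\sigma .
\end{equation}
In particular $A\psi=0$. Also, $A$ commutes with $\cT$ because $v_z=0$.

Using $\cE[\psi]=\mu-\frac g2\int n^2$ and completing the square, we find for every normalized state $\chi$
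\begin{equation}\label{identity}
\cE[\chi]-\cE[\psi]=\overline{|A\chi|^2}+\frac g2\,\overline{(|\chi|^2-n)^2}.
\end{equation}
Thus $\psi$ is a ground state. In any other ground state, every Bloch component is annihilated by $A$, and for $g>0$ the density equals $n$.

The derivation of Eq.~(\ref{identity}) used only the equations and the positivity of $\eta$. This gives a criterion that we use below: \emph{any normalized periodic solution of Eqs.~(\ref{ELr}) and (\ref{ELs}) with $r>0$ is a ground state if $s_z>0$, or if $s_z\equiv0$ and $\Lambda\geq0$.}

\subsection{Classification of the ground states}\label{class}

We now prove the following statement.

\emph{The ground state is a single Bloch wave, unique up to a phase and $\cT$. It is either an unpolarized band-edge state, an unpolarized band-center state, or one of two polarized states with quasimomenta $\pm k$, $0<k<1$. The value $k\in[0,1]$ depends continuously on $(\OR,\ORF,g)$.}

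\subsubsection{Convexity of the spin trajectory}

Suppose that $\Lambda=0$, so that $\eta$ and $P$ are periodic. Integrating Eq.~(\ref{Ricv}) over a cell gives the sum rule
\begin{equation}\label{sumrule}
\int P\,(a+be^{2ix})=0 .
\end{equation}
Because $P>0$, this requires $b>a$. Then $(\bm B\times\bm B')_z=2b(b+a\cos2x)>0$, so the direction of $\bm B$ turns strictly counterclockwise through $2\pi$ in one period.

A closed plane curve whose nonzero velocity turns in this way is simple and strictly convex. By Eq.~(\ref{Ricv}), this applies to $\bm Q=P\bm v$. Next consider the closed curve
\begin{equation}\label{Z}
\bm Z=\frac{(s_x,s_y)}{\eta},\qquad \bm Z'=\frac{2\bm v}{\eta}=\frac{2\bm Q}{n\eta^2}.
\end{equation}
Since $\int\bm Z'=0$, the origin is an average of the points $\bm Q(x)$ with a strictly positive weight. It therefore lies inside the curve $\bm Q$, and the direction of $\bm Q$ also turns strictly counterclockwise through $2\pi$. Hence \emph{$\bm Z$ is a simple, strictly convex, counterclockwise curve.}

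\subsubsection{Polarized states}

In case (P), $\bm Z$ is the central projection of $\bm s$ onto the plane tangent to the north pole. The spin therefore runs once around a simple curve in the open upper hemisphere. It encloses a solid angle $\Gamma$ with $0<\Gamma<2\pi$.

Let $\varphi$ be the azimuth of $\bm s$. The condition $j=0$ gives $(\arg\psi_1)'=-\frac12(1-s_z)\varphi'$. The phase gained in one period is thus the geometric phase $-\Gamma/2$~\cite{Berry}, and
\begin{equation}
k=1-\frac{\Gamma}{2\pi}\in(0,1).
\end{equation}
The states $\psi$ and $\cT\psi$ have different quasimomenta, so they span the two-dimensional solution space of $A\chi=0$.

For $g>0$, a superposition $c_1\psi+c_2\cT\psi$ is a ground state only if its density is $n$. This requires $\operatorname{Re}(c_1c_2^*\psi_1\psi_2)\equiv0$. If $c_1c_2\neq0$, the phase of $\psi_1\psi_2$ must be constant on every interval where $\bm Z\neq0$. The derivative of that phase is $s_z\varphi'$, so $\bm Z$ would contain a radial segment. This contradicts strict convexity. \emph{Stripe states therefore have strictly higher energy}, including commensurate ones.

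\subsubsection{Band-edge and band-center states}

In case (U), $\psi=r(e^{-i\varphi/2},e^{i\varphi/2})^T/\sqrt2$ up to a constant phase, and $\cT\psi=\psi$. It has $k=1$ if the winding number of $\varphi$ is even, and $k=0$ if it is odd.

From $A\psi=0$ we get $A\sigma_z\psi=2\sigma_z\bm v\cdot\bm\sigma\psi$. We also have $\bm s\cdot\bm\sigma\psi=\psi$ and $\bm s'\cdot\bm\sigma\psi=-i\varphi'\sigma_z\psi$. For scalar functions $\theta$ and $\xi$, it follows that
\begin{equation}\label{Aact}
A(i\theta+\xi\sigma_z)\psi=i(\theta'-\varphi'\xi)\psi+\Big(\xi'-\frac{\eta'}{\eta}\xi\Big)\sigma_z\psi .
\end{equation}

If $\Lambda>0$, the product of the two Floquet multipliers of $A\chi=0$ is $e^{-2\int w}=e^\tau\neq1$. The second multiplier is then off the unit circle.

If $\Lambda=0$, Eq.~(\ref{Aact}) gives the second solution $(\eta\sigma_z+i\int_0^x\eta\varphi'dx)\psi$. It is unbounded, because
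\begin{equation}\label{nonzero}
\int\eta\varphi'=\oint\frac{d\varphi}{|\bm Z|}\neq0 .
\end{equation}
To verify this, note that the convex curve $\bm Z$ avoids the origin, since $|\bm Z|=1/\eta$. If it encloses the origin, then $\varphi'>0$. Otherwise, each ray through its interior crosses it twice, in opposite directions and at different distances, and the integral is negative.

In both situations, the multiples of $\psi$ are the only Bloch waves annihilated by $A$. This proves uniqueness.

\subsubsection{Continuity}

Take a convergent sequence of parameters. The corresponding minimizers have bounded kinetic energy. By the GPE, a subsequence converges with two derivatives to a minimizer at the limiting parameters. Uniqueness then implies that $k$, $n$, $\bm s$ and $\Lambda$ are continuous, with the convention $s_z\geq0$. This completes the proof.

By the Hellmann-Feynman theorem, the ground-state energy is continuously differentiable, so no transition is of first order. Moreover, $k$ takes every value in $(0,1)$ on any path from the band-edge phase to the band-center phase. \emph{The polarized phase can become narrow, but it never closes.}

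\subsection{Phase boundaries}\label{bound}

Where $\Lambda>0$, the continuous function $k$ equals $0$ or $1$ and is locally constant. The polarized phase and all phase boundaries thus lie in the set $\Lambda=0$, which we now locate.

Two uniform solutions identify the phases. At $b=0$, the solution $\varphi=0$ has $\Lambda=2a$ and is the band-edge ground state. At $a=0$, the solution $\varphi=2x$ has $\Lambda=2b-4$ and is the band-center ground state for $b\geq2$.

\subsubsection{Arbitrary interaction strength}

\emph{For every $g\geq0$, the ground state is the band-edge state if}
\begin{equation}\label{edge}
\ORF\geq\OR,
\end{equation}
\emph{and it is the band-center state if}
\begin{equation}\label{center}
\OR^2-\ORF^2>4\OR\sqrt{(2\OR+\ORF)/3}.
\end{equation}
\emph{In both regions $\Lambda>0$.}

The sum rule (\ref{sumrule}) excludes $\Lambda=0$ in region (\ref{edge}). That region is connected to the axis $b=0$, which proves the first claim.

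For the second claim, assume $\Lambda=0$. Set $S=a+b$ and $D=b-a>0$, and write $\av F=\int PF/\int P$. For periodic $F$ and $\bm X$, integration by parts gives
\begin{equation}\label{parts}
\av{F'}=2\av{wF},\qquad \av{\bm X\cdot\bm B}=\av{\bm X'\cdot\bm v}.
\end{equation}
The sum rule says $\av{e^{2ix}}=-a/b$. With $B=|\bm B|$, it implies
\begin{equation}\label{Bmom}
\av{B^2}=SD,\qquad |\av{\bm B'}|=2a .
\end{equation}
The potential $U$ is largest where $r$ is largest, and there $r''\leq0$. Equation~(\ref{ELr}) therefore gives a bound independent of $g$,
\begin{equation}\label{Ubound}
U\leq\max B=S .
\end{equation}

Take $\bm X=\bm B$ in Eq.~(\ref{parts}) and use $|\bm B'|=2b$. This gives
\begin{equation}\label{vlow}
(SD)^2\leq4b^2\av{v^2}.
\end{equation}
Next take $F=v^2w^l$ and use $(v^2)'=4wv^2-2\bm v\cdot\bm B$. We obtain
\begin{equation}\label{moment}
\av{v^2w^{l-1}(lw'+2w^2)}=2\av{w^l\,\bm v\cdot\bm B}.
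\end{equation}
For $l=1$, we insert Eq.~(\ref{Ricw}) on the left and bound the right side by $3\av{v^2w^2}+\frac13\av{B^2}$. The terms $3\av{v^2w^2}$ cancel, leaving $\av{v^2(v^2-U)}\leq SD/3$. With Eq.~(\ref{Ubound}), this implies $\av{v^2}(\av{v^2}-S)\leq SD/3$, and hence
\begin{equation}\label{vup}
\av{v^2}\leq S+D/3 .
\end{equation}
Equations~(\ref{vlow}) and (\ref{vup}) together contradict condition (\ref{center}). Lowering $\ORF$ preserves that condition and ends on the axis $a=0$ with $b>2$. This proves the second claim.

The first claim shows that the nearly vertical band-center boundary of Ref.~\cite{He} cannot persist. For example, the ground state at $\OR=\ORF=5$ is the band-edge state for every $g$.

\subsubsection{Strong couplings}

\emph{For each fixed $g$ there is a constant $K$ with the following property for all large $\OR$. The ground state is the band-edge state if $\OR-\ORF<2\sqrt{\OR}-K$, and it is the band-center state if $\OR-\ORF>2\sqrt{\OR}+K$. In both regions $\Lambda>0$.} The polarized phase lies in between, and Eq.~(\ref{law}) follows.

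Condition (\ref{center}) holds whenever $\ORF^2<\OR^2-4\OR^{3/2}$. This gives the band-center claim, with a constant independent of $g$. It remains to show that $\Lambda=0$ implies $D\geq\sqrt S-O(1)$.

We first show that $U$ is close to $S$. Write $U=S-u$, so that $0\leq u\leq u_0=S+\mu$. Since $H\geq-S$, we have $\frac g2\int n^2\leq\cE+S$, and hence $u_0\leq2(\cE+S)$. A trial state with $\bm s=(1,0,0)$ and a density peak of width $S^{-1/4}$ at $x=0$ has $\cE+S=O(S^{1/2}+gS^{1/4})$. Therefore $u_0^2=O(S)$.

We use three elementary facts:

(i) $w^2\leq S$, by Eq.~(\ref{Ricw}) at the extrema of $w$;

(ii) $\av{w^{2i}w'}=2\av{w^{2i+2}}/(2i+1)$ for $i=0,1,2$, by Eq.~(\ref{parts});

(iii) $w'(w'-u)\geq-u_0^2/4$.

For odd $l$, the right side of Eq.~(\ref{moment}) is at most $2\av{v^2w^{l+1}}+\frac12\av{w^{l-1}B^2}$. Thus
\[
\av{v^2w^{l-1}w'}\leq\av{w^{l-1}B^2}/2l .
\]
We substitute $v^2=S+(w'-u)-w^2$ and apply (i)--(iii). The cases $l=1$ and $l=3$ give
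\begin{align}
2S\av{w^2}&\leq\tfrac12SD+\tfrac23\av{w^4}+\tfrac14u_0^2,\label{l1}\\
\big(\tfrac23-\tfrac25\big)S\av{w^4}&\leq\tfrac16\av{w^2B^2}+\tfrac14u_0^2\av{w^2}.\label{l3}
\end{align}

The choice $\bm X=B^2\bm B$ in Eq.~(\ref{parts}) yields $\av{B^4}\leq6b\av{B^2v}$. By the Cauchy-Schwarz inequality and Eq.~(\ref{vup}),
\[
\av{B^4}^{1/2}\leq6b\av{v^2}^{1/2}=O(S^{3/2}).
\]
Applying the same inequality to Eq.~(\ref{l3}), we find
\[
\tfrac4{15}S\av{w^4}^{1/2}\leq\tfrac16\av{B^4}^{1/2}+\tfrac14u_0^2 .
\]
Hence $\av{w^4}=O(S)$, and Eq.~(\ref{l1}) becomes $\av{w^2}\leq D/4+O(1)$.

Finally, $\av{\bm B'}=2\av{w\bm B}$ and Eq.~(\ref{Bmom}) give the uncertainty relation $a^2\leq SD\av{w^2}$. Since $2a=S-D$,
\begin{equation}
(S-D)^2\leq SD\,[D+O(1)].
\end{equation}
This implies $S\leq D^2+O(D)$, and so $D\geq\sqrt S-O(1)$. Because $S+D=\OR$, the last bound reads $\OR-\ORF\geq2\sqrt{\OR}-O(1)$. When the difference is smaller, we can raise $\ORF$ into region (\ref{edge}) without meeting $\Lambda=0$. This proves the band-edge claim.

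\subsubsection{Weak RF coupling}

\emph{Let $g$ range over a bounded interval. For small $\OR$, the band-edge and polarized phases are separated by the single curve}
\begin{equation}\label{weakedge}
\ORF=\left[\frac{\gamma\,\OR^2}{8(2+\gamma)}+\frac{\OR^4}{256}\right]\big[1+O(\OR^2)\big].
\end{equation}
\emph{Near $(\OR,\ORF)=(4,0)$, the polarized and band-center phases are separated by the single curve}
\begin{equation}\label{weakcenter}
\OR=4+\frac{31+54y+27y^2}{64}\,\ORF^2+O(\ORF^4),
\end{equation}
\emph{where $y=1/(1+\gamma)$.}

For unpolarized states, Eqs.~(\ref{ELr}) and (\ref{ELs}) become
\begin{equation}\label{planar}
\begin{aligned}
r''/r&=\tfrac14\varphi'^2-a\cos\varphi-b\cos(\varphi-2x)+U,\\
(n\varphi')'&=2n[a\sin\varphi+b\sin(\varphi-2x)].
\end{aligned}
\end{equation}
We look for solutions with $r$ even and $\varphi$ odd. They continue the uniform solutions $\varphi=0$ at $(a,b)=(0,0)$ and $\varphi=2x$ at $(a,b)=(0,2)$.

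Consider perturbations $\delta r/r=\rho\cos2lx$ and $\delta\varphi=\beta\sin2lx$ with $l\geq1$. At the first point, the linearized equations are diagonal, with entries $4l^2+2\gamma$ and $4l^2$. At the second point, their determinant is proportional to $(4l^2+2\gamma)(l^2+1)-4l^2>0$. The zeroth harmonic is fixed by the normalization and $\mu$. The implicit function theorem thus gives two locally unique branches, on which $\Lambda$ is analytic in $(a,b,g)$.

On the first branch, $\Lambda=2a$ at $b=0$, and a shift by half a period shows that $\Lambda$ is even in $b$. On the second, $\Lambda=2b-4$ at $a=0$. The same shift, combined with a spin rotation by $\pi$, shows that $\Lambda$ is even in $a$. In each case $\Lambda=0$ is a single analytic curve, and by our criterion the branch is the ground state wherever $\Lambda\geq0$.

Where the branch has $\Lambda<0$, the ground state is polarized. Indeed, an unpolarized ground state would be invariant under $(x,s_y)\to(-x,-s_y)$, by uniqueness, and would be close to a uniform minimizer. It would then lie on the branch, with one possible exception: $\varphi\approx\pi$ near $a=b=0$. That solution is the first branch evaluated at $(-a,-b)$. It also has $\Lambda<0$, since $\partial\Lambda/\partial a>0$.

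We now compute the two curves. On the first, $a=O(b^2)$, and Eq.~(\ref{planar}) gives
\[
n\propto1+\frac{b\cos2x}{2+\gamma}+O(b^2).
\]
Both $w$ and $v$ are $O(b)$, so Eq.~(\ref{Ricw}) gives $(\ln P)''=2U+O(b^2)$. Thus
\[
P\propto1-\frac{\gamma b\cos2x}{2(2+\gamma)}+O(b^2).
\]
The sum rule $a=-b\av{\cos2x}$ and evenness in $b$ yield $a=\gamma b^2/[4(2+\gamma)]+O(b^4)$.

At $g=0$ we need the next order. Write $\mathsf v=v_x+iv_y$. Equation~(\ref{Ricv}) and $\int\mathsf v/\eta=0$ first give $\mathsf v=\frac{ib}{2}e^{2ix}+O(b^2)$. Now $U$ is constant and $\int w=0$, so Eq.~(\ref{Ricw}) gives $w=O(b^2)$ and then $w=O(b^3)$. Hence $1/\eta=n/P\propto1+\frac b2\cos2x+O(b^2)$, and the same two conditions give
\[
\mathsf v=\tfrac{ib}{2}e^{2ix}-\tfrac{ib^2}{8}+O(b^3).
\]
It follows that $w'=-\frac{b^3}{8}\cos2x+O(b^4)$ and $P\propto1-\frac{b^3}{16}\cos2x+O(b^4)$. The sum rule yields $a=b^4/32+O(b^6)$. By analyticity, the coefficient of $b^4$ is $1/32+O(\gamma)$ for general $g$. This proves Eq.~(\ref{weakedge}).

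On the second branch, the first harmonic at $b=2$ obeys $(4+2\gamma)\rho+2\beta=a$ and $4\rho+4\beta=-a$. Thus $\rho=3ay/4$ and $\beta=-a(1+3y)/4$. The oscillating part of $W$ is $W_1\cos2x$ with $W_1=2a-8\beta=a(4+6y)$. To second order in $a$, perturbation theory gives
\begin{align*}
\Lambda&=2b-4-a\beta-3\beta^2+\rho W_1-\tfrac18W_1^2\\
&=2b-4-\tfrac1{16}a^2(31+54y+27y^2).
\end{align*}
Here $\rho W_1$ comes from the weight $n$. This proves Eq.~(\ref{weakcenter}).

The band-edge boundary of the ideal gas therefore starts as a quartic curve. A parabolic term appears only through interactions. At $\ORF=0.25$ and $\gamma\to0$, the leading terms of the two expansions give $\OR\approx2.8$ and $4.1$. These are close to the values $3$ and $4$ read from the numerics in Ref.~\cite{He}.

\section{Band-edge superfluid}\label{super}

Let $\psi$ be a band-edge ground state. Everything in this section also holds for band-center ground states. We denote by $\epsilon(q)$ the lowest eigenvalue of $h$ at quasimomentum $k+q$, and by $\chi_q$ its normalized eigenfunction. By Sec.~\ref{class}, $\epsilon(0)=0$ is a simple eigenvalue, and $\epsilon(q)>0$ for $0<|q|\leq1$. Near $q=0$, the function $\epsilon$ is analytic, and it is even because of $\cT$.

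\subsection{Elementary excitations of the band-edge states}

Take $g>0$. Write a perturbation of $\psi$ as $\delta_1+i\delta_2$, with both parts invariant under $\cT$. The linearized GPE is
\begin{equation}
\dot\delta_1=h\delta_2,\qquad \dot\delta_2=-h_+\delta_1,\qquad h_+=h+2g\psi\psi^\dagger,
\end{equation}
where $\psi\psi^\dagger$ acts pointwise. The squared Bogoliubov frequencies are therefore the eigenvalues of $h^{1/2}h_+h^{1/2}$.

A null vector of $h_+$ would be both proportional and orthogonal to $\psi$. Since the zone is compact, $h_+\geq\lambda$ for some $\lambda>0$. The lowest branch then obeys
\begin{equation}
\omega_1(q)^2\geq\lambda\,\epsilon(q).
\end{equation}
All frequencies are real, and the energy Hessian is nonnegative. The band-edge ground state thus has neither of the instabilities that affect zone-edge states in an ordinary lattice~\cite{Wu}.

As $q\to0$, we have $h^{-1/2}=\epsilon^{-1/2}|\chi_q\rangle\langle\chi_q|+O(1)$. The largest eigenvalue of $h^{-1/2}h_+^{-1}h^{-1/2}$ is $\omega_1^{-2}$. Consequently, the speed of sound is given by
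\begin{equation}\label{sound}
c^2=\frac{\epsilon''(0)}{2\langle\psi|h_+^{-1}|\psi\rangle}.
\end{equation}
This is the form taken here by the usual relation between sound, effective mass and compressibility~\cite{Kramer}. The denominator is finite and positive.

\subsection{Superfluid fraction of the band-edge states}

We use the phase-twist definition~\cite{Leggett}
\[
f_s=\lim_{q\to0}\frac{\cE(q)-\cE(0)}{q^2},
\]
where $\cE(q)$ is the lowest energy of a Bloch wave with quasimomentum $k+q$. Equation~(\ref{identity}) gives $\cE(q)-\cE(0)\geq\epsilon(q)$. By time reversal, $|\chi_q|^2=n+O(q^2)$, so the trial state $\chi_q$ attains this bound up to $O(q^4)$. Hence $f_s=\epsilon''(0)/2$.

Second-order perturbation theory gives $f_s=\min_\delta\int|i\psi+A\delta|^2$, where $\delta$ has the quasimomentum of $\psi$. The spinors $\psi$ and $\sigma_z\psi$ are orthogonal at each point, so we may write $\delta=(i\theta+\xi\sigma_z)\psi$ with periodic $\theta$ and $\xi$. Their imaginary parts only increase the integral. Equation~(\ref{Aact}) and the identity $\int n(\xi'-\xi\eta'/\eta)^2=\int\xi\cL\xi$ then give
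\begin{align}
f_s&=\min_{\theta,\xi}\int\left[n(1+\theta'-\varphi'\xi)^2+\xi\cL\xi\right]\notag\\
&=\min_\xi\left[\frac{(\pi-\int\varphi'\xi)^2}{\int n^{-1}}+\int\xi\cL\xi\right].\label{fsvar}
\end{align}
For $\Lambda>0$, the remaining minimization yields
\begin{equation}\label{fs}
\frac1{f_s}=\frac1{\pi^2}\int\frac{dx}{n}+\frac1{\pi^2}\int\varphi'\,\cL^{-1}\varphi'\,dx .
\end{equation}

The first term alone gives Leggett's upper bound on $f_s$~\cite{Leggett}, which is attained by a scalar condensate in a one-dimensional lattice~\cite{Chauveau}. The second term describes the tilting of the spin by the flow. It is positive for every $\OR>0$, so Leggett's bound is never attained there. As a check, at $a=0$ we have $n=1/\pi$, $\varphi'=2$ and $W=2b-4$. Equation~(\ref{fs}) then reduces to the known result $f_s=1-4/\OR$~\cite{ZhangSF}.

For $\Lambda=0$, Eq.~(\ref{nonzero}) allows the choice $\xi=\pi\eta/\int\eta\varphi'$ in Eq.~(\ref{fsvar}), which gives $f_s=0$. Near such a point, the same choice with the lowest eigenfunction of $\cL$ gives $f_s=O(\Lambda)$.

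We conclude that \emph{$f_s$ and $c$ are positive exactly when $\Lambda>0$}. In particular, they are positive throughout region (\ref{edge}) for every $g>0$. Both tend to zero at every point of the band-edge boundary. This explains their decrease toward the transition in the numerical results of Ref.~\cite{He}.

\section{Conclusion}\label{conclusion}

We have classified the mean-field ground states of the SOC ZL for all couplings and all spin-independent repulsive interactions. Only three Bloch phases occur, and the polarized phase always separates the other two. The band-edge phase contains the whole region $\ORF\geq\OR$. The boundaries start along Eqs.~(\ref{weakedge}) and (\ref{weakcenter}), and at strong coupling both follow Eq.~(\ref{law}). The superfluid fraction of the band-edge state is given exactly by Eq.~(\ref{fs}) and vanishes on its boundary.

The unpolarized ground states also survive for $g_{11}=g_{22}>g_{12}\geq0$. With $g=(g_{11}+g_{12})/2$, the additional energy density is a positive multiple of $(ns_z)^2$, which vanishes on these states. The exclusion of stripes elsewhere uses equal coefficients. We have not proved that $k$ is monotonic in $\OR$, so reentrant transitions are not excluded in the part of the plane left undecided by Sec.~\ref{bound}.

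\end{document}
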